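\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}

\title{Nearly Bipartite Graphs: Five Vertices Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is nearly bipartite if every set $S$ of its vertices contains an independent set of size $\lfloor |S|/2\rfloor$. Answering a question of Erd\H{o}s and Hajnal, Reed showed that such a graph can be made bipartite by deleting a bounded number of vertices. Gy\'arf\'as conjectured in 1997 that five vertices are always enough, which would be best possible. We prove his conjecture.

The main step is a sharp result on the projective plane: every nonbipartite graph embedded there with even faces and face-width at least six contains a subdivision of $K_4$ in which all six paths have odd length.
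\end{abstract}

\section{Introduction}

Graphs are finite throughout, and $\alpha(G)$ is the largest size of an independent set in $G$. A \emph{transversal} of $G$ is a set of vertices that meets every odd cycle. We write $\tau(G)$ for the smallest size of a transversal, that is, the number of vertices one must delete to make $G$ bipartite.

Every set $S\subseteq V(G)$ contains an independent set of size at least $(|S|-\tau(G))/2$. Erd\H{o}s and Hajnal asked whether this observation has a converse (see~\cite{G97}), and Reed proved that it does.

\begin{theorem}[Reed~\cite{R99}]\label{th:reed}
For every integer $k\geq 0$ there is a least integer $f(k)$ with the following property. If $\alpha(G[S])\geq\lfloor |S|/2\rfloor-k$ for every $S\subseteq V(G)$, then $\tau(G)\leq f(k)$.
\end{theorem}

Reed's proof uses the theory of graph minors and does not determine $f$. The problem is already nontrivial for $k=0$. Gy\'arf\'as~\cite{G97} called the graphs satisfying the hypothesis with $k=0$ \emph{nearly bipartite}, and described them by forbidden subgraphs. A \emph{totally odd $K_4$} is a subdivision of $K_4$ in which each of the six edges has become a path of odd length.

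\begin{theorem}[Gy\'arf\'as~\cite{G97}]\label{th:char}
A graph is nearly bipartite if and only if it contains neither two vertex-disjoint odd cycles nor a totally odd $K_4$.
\end{theorem}

Neither exclusion bounds $\tau$ on its own, as the Escher walls of~\cite{R99} and disjoint unions of triangles show. Gy\'arf\'as predicted the exact effect of the two together.

\begin{conjecture}[Gy\'arf\'as~\cite{G97}]\label{conj:G}
Every nearly bipartite graph can be made bipartite by deleting at most five vertices.
\end{conjecture}

He posed the conjecture again in 2013~\cite[Conjecture~10]{G13}. There he reports that Molloy and Reed believed they could prove it, but had not worked out the details. We know of no proof in the literature, and we give one here.

\begin{theorem}[Main theorem]\label{th:goal}
Every nearly bipartite graph $G$ satisfies $\tau(G)\leq 5$. Consequently, $f(0)=5$.
\end{theorem}

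The lower bound $f(0)\geq5$ is due to Gy\'arf\'as (see~\cite{G13}). Here is a minor variant of his example. Take the $5\times5$ grid with vertices $v_{i,j}$, subdivide every edge once, and add the five edges $v_{1,j}v_{5,6-j}$. Draw the added edges through a crosscap. The odd cycles are then the one-sided cycles, so any two of them meet. In a totally odd $K_4$, each of the six paths would join two grid vertices and so would use an added edge, but there are only five. Thus the graph is nearly bipartite. Now delete any four vertices. Some subdivided row is intact. For each $j$, go from this row along column $j$ to row $1$, take the added edge, and return from row $5$ along column $6-j$. These five routes are disjoint outside the intact row, so one of them survives and gives an odd cycle.

\subsection*{Proof approach}

An embedding of a graph in the projective plane is a \emph{parity embedding} if its odd cycles are exactly its one-sided cycles. For instance, an embedding of a nonbipartite graph with all faces bounded by even cycles is a parity embedding. The \emph{face-width} of an embedding is the least number of points in which a one-sided closed curve can meet the graph. Most of the paper is spent on the following statement.

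\begin{theorem}[Main technical theorem]\label{th:main}
Every graph with a parity embedding of face-width at least $6$ contains a totally odd $K_4$.
\end{theorem}

The example above shows that $6$ cannot be lowered. For quadrangulations the conclusion was known. Nonbipartite quadrangulations of the projective plane are $4$-chromatic (Youngs~\cite{Y96}), and $4$-chromatic graphs contain a totally odd $K_4$ (Zang~\cite{Z98}, Thomassen~\cite{T01}). That argument is not available in general, since the graphs in Theorem~\ref{th:main} may be $3$-colourable.

The link between the two theorems comes from the known structure of graphs with no two disjoint odd cycles.

\begin{lemma}\label{le:reduction}
If $G$ has no two vertex-disjoint odd cycles and $\tau(G)\geq4$, then some subgraph of $G$ has a parity embedding of face-width $\tau(G)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:goal}]
Suppose that $G$ is nearly bipartite and $\tau(G)\geq6$. By Theorem~\ref{th:char}, $G$ has no two disjoint odd cycles. Lemma~\ref{le:reduction} and Theorem~\ref{th:main} then give a totally odd $K_4$ in $G$, contrary to Theorem~\ref{th:char}.
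\end{proof}

To prove Theorem~\ref{th:main}, we take a counterexample in which every edge is critical for $\tau$. We suppress its vertices of degree $2$ and remember the parity of each suppressed path. Criticality implies that any four vertices of a face are joined by two crossing paths outside that face. It follows that no face has more than two odd edges. Hence some one-sided curve crosses only odd edges, and cutting along it leaves a disc whose boundary consists of even edges.

In this disc we look for a connected subgraph that reaches three well-spread places on the boundary and never touches two opposite places. Such a subgraph yields a totally odd $K_4$, whichever colour class contains its branch vertex. We find one by attaching three short paths to a central component of the disc. Every obstruction to doing so turns out to give a one-sided curve through at most five vertices.

\subsection*{Paper organization}

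Section~\ref{sec:prelim} collects the facts we need on signed graphs, the projective plane and disjoint paths. Lemma~\ref{le:reduction} is proved in Section~\ref{sec:ocp}, and Theorem~\ref{th:main} in Section~\ref{sec:proof}. Section~\ref{sec:conclusion} contains two open problems.

\section{Signed graphs and the projective plane}\label{sec:prelim}

A \emph{signed graph} is a graph, possibly with parallel edges, in which each edge is declared \emph{odd} or \emph{even}. A path or cycle is \emph{odd} if it has an odd number of odd edges. An ordinary graph is a signed graph with all edges odd. Transversals, totally odd $K_4$'s and parity embeddings are defined for signed graphs in the same words as before. A colouring of the vertices in black and white is \emph{proper} if the odd edges are exactly the edges whose ends differ in colour. A signed graph has a proper colouring if and only if it has no odd cycle.

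A closed curve in the projective plane, simple or not, is \emph{one-sided} if it is not contractible. The following facts are standard; see~\cite{MT01,RV90}.

\begin{lemma}\label{le:top}
The following hold in the projective plane.
\begin{enumerate}
\item\label{t:cross} Any two one-sided closed curves meet. Two closed curves that have exactly one common point, and cross there, are both one-sided.
\item\label{t:sum} If a one-sided closed curve is the sum modulo $2$ of several closed curves, then one of these is one-sided.
\item\label{t:noose} A set $Y$ of vertices of an embedded graph meets all its one-sided cycles if and only if some one-sided simple closed curve meets the graph only in vertices of $Y$.
\item\label{t:planar} A graph embedded with face-width at least $3$ is not planar.
\item\label{t:faces} If a $2$-connected graph is embedded with face-width at least $2$, then every face is a disc bounded by a cycle.
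\end{enumerate}
\end{lemma}

In particular, a signed graph with a parity embedding has no two disjoint odd cycles, and $\tau$ equals its face-width. Every subgraph inherits a parity embedding.

We also need the two paths theorem.

\begin{theorem}[Seymour~\cite{S80}, Thomassen~\cite{T80}]\label{th:twopaths}
Let $z_1,z_2,z_3,z_4$ be distinct vertices of a graph $K$ with no two disjoint paths from $z_1$ to $z_3$ and from $z_2$ to $z_4$. Then there are disjoint sets $A_1,\dots,A_k\subseteq V(K)\setminus\{z_1,\dots,z_4\}$, with no edges between them and with $|N(A_i)|\leq3$ for each $i$, having the following property. The graph obtained by deleting all $A_i$ and making each $N(A_i)$ complete can be drawn in a disc with $z_1,\dots,z_4$ on the boundary.
\end{theorem}

As usual, we may assume that the sets $N(A_i)$ of size $3$ are distinct and bound faces of the drawing. To arrange this, add to $A_i$ everything inside its triangle, and merge sets that have the same neighbourhood.

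\section{Graphs with no two disjoint odd cycles}\label{sec:ocp}

Let a signed graph $G$ be the union of edge-disjoint subgraphs $A$ and $T$, where $S=V(A)\cap V(T)$ has at most three vertices and $T$ has no odd cycle. A \emph{skeleton} of $T$ is a subgraph $F$ of $T$ chosen as follows. If some component of $T-S$ has three neighbours in $S$, then $F$ is a subdivided $K_{1,3}$ whose set of leaves is $S$. Otherwise, for each pair of vertices of $S$ joined by a path of $T$ with no inner vertex in $S$, we put one such path in $F$. These paths are internally disjoint.

\begin{lemma}\label{le:skeleton}
If $F$ is a skeleton of $T$, then $\tau(A\cup F)=\tau(G)$.
\end{lemma}
\begin{proof}
Let $Y$ be a transversal of $A\cup F$, and let $\chi$ be a proper colouring of $(A\cup F)-Y$. We find a transversal of $G$ of size at most $|Y|$.

Suppose that $Y\subseteq V(A)$. Two vertices of $S$ that are connected in $T-Y$ are then also connected in $F-Y$. So the restriction of $\chi$ to $A-Y$ extends to a proper colouring of $G-Y$.

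Suppose that $Y\not\subseteq V(A)$. Take a proper colouring of $T$. After swapping its colours if necessary, it disagrees with $\chi$ on at most one vertex of $S\setminus Y$. Adding that vertex to $Y\cap V(A)$ gives a transversal of $G$.
\end{proof}

Sufficiently connected graphs with no two disjoint odd cycles were characterized by Lov\'asz; proofs were given by Slilaty~\cite{Sl07} and by Kawarabayashi and Ozeki~\cite{KO13}. We use the following version, which needs no connectivity assumption.

\begin{theorem}[Conforti, Fiorini, Huynh and Weltge~{\cite[Section~2]{CFHW}}]\label{th:structure}
Let $G$ be a graph with no two disjoint odd cycles and with $\tau(G)\geq4$. Then $G$ is the union of edge-disjoint subgraphs $H_0,T_1,\dots,T_\ell$ with the following properties.
\begin{enumerate}
\item Each $T_i$ is bipartite and meets the other subgraphs in a set $S_i\subseteq V(H_0)$ of size at most $3$. No $S_i$ is contained in another.
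\item Any two vertices of $S_i$ are joined by a path of $T_i$ with no inner vertex in $S_i$.
\item Let $H^+$ be the signed graph obtained from $H_0$ by adding, for each $i$ and each pair in $S_i$, an edge with the parity of such a path. Then $\tau(H^+)\geq\tau(G)$, and $H^+$ has an embedding in the projective plane in which every face is a disc bounded by an even cycle and each $S_i$ lies on the boundary of a face.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{le:reduction}]
Apply Theorem~\ref{th:structure}. The embedding of $H^+$ is a parity embedding, since its faces are even and $H^+$ has an odd cycle. Replace each $T_i$ by a skeleton. By Lemma~\ref{le:skeleton}, the resulting subgraph $G'$ of $G$ has $\tau(G')=\tau(G)$.

Draw each skeleton that consists of paths along the corresponding edges of $H^+$. Draw each subdivided $K_{1,3}$ inside a face $\varphi$ whose boundary contains $S_i$. We check that this works. For distinct $u,v\in S_i$, the added edge $uv$ and an arc through $\varphi$ form a closed curve. This curve is contractible, since otherwise $\{u,v\}$ would be a transversal of $H^+$. By Lemma~\ref{le:top}.\ref{t:cross}, no two such pairs interleave on the boundary of $\varphi$. Hence the skeletons assigned to $\varphi$ can be drawn without crossings. Moreover, each path of a skeleton between two vertices of $S_i$ is homotopic to the corresponding edge of $H^+$ and has the same parity. So we obtain a parity embedding of $G'$, and its face-width is $\tau(G')$.
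\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Suppose that the theorem is false. Take a counterexample, and in it a minimal subgraph with $\tau\geq6$. Every edge of this subgraph lies on an odd cycle. Its odd cycles all lie in one block, since otherwise a cutvertex would meet them all. So it is $2$-connected. Suppress its vertices of degree $2$, and give each new edge the parity of the path it replaces. We obtain a signed graph $H$, with a parity embedding, such that:
\begin{itemize}
\item $H$ has minimum degree at least $3$, and every face is a disc bounded by a cycle;
\item $\tau(H)\geq6$, and $\tau(H-e)\leq5$ for every edge $e$;
\item $H$ contains no totally odd $K_4$.
\end{itemize}
This signed graph is fixed until the end of the section.

\subsection{Reduction to faces with at most two odd edges}

In the next three lemmas, $\varphi$ is a face of $H$ and $Z$ is its boundary cycle.

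\begin{lemma}\label{le:four}
$\tau(H-V(Z))\geq4$.
\end{lemma}
\begin{proof}
Otherwise some one-sided closed curve meets $H$ only in vertices of $Z$ and at most three other vertices. It must visit $Z$. Cut it at its visits to $Z$, and close up each piece through $\varphi$. One of the resulting curves is one-sided, and it meets $H$ in at most $3+2$ vertices. This contradicts $\tau(H)\geq6$.
\end{proof}

Thus, for each $X\subseteq V(H)\setminus V(Z)$ with $|X|\leq3$, the graph $H-V(Z)-X$ has an odd cycle. All its odd cycles lie in one component, which we call $M(X)$. The next lemma is where we use that every edge is critical.

\begin{lemma}\label{le:link}
For each such set $X$, at most $|X|$ vertices of $Z$ have no neighbour in $M(X)$.
\end{lemma}
\begin{proof}
Take a counterexample with $|X|$ minimum. Let $U$ be the set of vertices of $Z$ with no neighbour in $M(X)$, so $|U|>|X|$. Let $A$ be the set of vertices outside $Z$, $X$ and $M(X)$. No vertex of $A\cup U$ has a neighbour in $M(X)$.

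We first show that $H[U\cup A\cup X]$ contains $|X|$ disjoint paths from $U$ to $X$. If not, Menger's theorem gives a separating set $Y_0$ with $|Y_0|<|X|$. Put $X'=Y_0\setminus U$. The components $M(X)$ and $M(X')$ intersect, as each contains an odd cycle. So if some $u\in U\setminus Y_0$ had a neighbour in $M(X')$, there would be a path from $u$ to $M(X)$ with all its other vertices in $M(X')$. This path would run through $A$ until it reached $X$, and would avoid $Y_0$, which is impossible. Hence no vertex of $U\setminus Y_0$ has a neighbour in $M(X')$. Since $|U\setminus Y_0|>|X'|$, this contradicts the choice of $X$.

Fix such paths, each meeting $U\cup X$ only at its ends. Some $z\in U$ lies on none of them. Let $e$ be an edge at $z$ that is not in $Z$, and let $Y$ be a transversal of $H-e$ with $|Y|\leq5$. Apply Lemma~\ref{le:top}.\ref{t:noose} after subdividing $e$. We get a one-sided simple closed curve $\nu$ that meets $H$ only in vertices of $Y$ and in one inner point $w$ of $e$. It does contain $w$, because $\tau(H)\geq6$.

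The curve $\nu$ avoids $\varphi$. Indeed, suppose that it contains an arc through $\varphi$, with ends $y,y'\in Y$. Join $w$ to an inner point of this arc, going along $e$ to $z$ and then through $\varphi$. This splits $\nu$ into two closed curves, one of which is one-sided. Then $(Y\setminus\{y\})\cup\{z\}$ or $(Y\setminus\{y'\})\cup\{z\}$ is a transversal of $H$, a contradiction.

The graph $H-V(M(X))$ has no odd cycle, so it has a proper colouring $\psi$. Place a new black vertex in $\varphi$ and join it to each vertex of $Z-Y$, by an edge whose parity makes $\psi$ proper on it. The embedding is still a parity embedding, and $\nu$ avoids the new edges. Hence $H-e-Y$ has a proper colouring $\chi$ that agrees with $\psi$ on $Z-Y$. Let
\[
Y'=\bigl(Y\setminus(A\cup U)\bigr)\cup\{x\in X\setminus Y:\chi(x)\neq\psi(x)\}.
\]
Colour $A\cup U$ by $\psi$, and all other vertices of $H-Y'$ by $\chi$. This colouring of $H-Y'$ is proper, because $e$ has an end in $U$, and $\chi$ and $\psi$ agree on all remaining neighbours of $A\cup U$.

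Finally, consider a vertex $x\in Y'\setminus Y$ and its path from $U$. This path does not use $e$. If it avoided $Y$, then $\chi$ and $\psi$ would agree at its first vertex, and hence at $x$. So it contains a vertex of $Y\cap(A\cup U)$. As the paths are disjoint, $|Y'|\leq|Y|\leq5$, a contradiction.
\end{proof}

\begin{lemma}\label{le:cross}
For any four distinct vertices $z_1,z_2,z_3,z_4$ of $Z$, there are disjoint paths from $z_1$ to $z_3$ and from $z_2$ to $z_4$ that have no edge and no inner vertex in $Z$.
\end{lemma}
\begin{proof}
Let $S=\{z_1,\dots,z_4\}$, and let $K$ be obtained from $H$ by deleting $E(Z)$ and $V(Z)\setminus S$. Suppose that $K$ has no such paths, and let $A_1,\dots,A_k$ be given by Theorem~\ref{th:twopaths}. Neighbourhoods are taken in $K$. Let $T_i$ be the subgraph of $K$ formed by $A_i$ and the edges incident with it.

Put $X_i=N(A_i)\setminus S$. Since $|N(A_i)|\leq3$, we have $|S\setminus N(A_i)|>|X_i|$. By Lemma~\ref{le:link}, some vertex of $S\setminus N(A_i)$ has a neighbour in $M(X_i)$. So $M(X_i)$ is not contained in $A_i$. It is connected and avoids $N(A_i)$, so it is disjoint from $T_i$. Therefore $T_i$ has no odd cycle.

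Replace each $T_i$ by a skeleton. The resulting subgraph $K'$ of $H$ is planar, since each skeleton can be drawn in the corresponding facial triangle or alongside the corresponding edges. By Lemmas~\ref{le:skeleton} and~\ref{le:four}, its face-width in the projective plane is $\tau(K')=\tau(K)\geq4$. This contradicts Lemma~\ref{le:top}.\ref{t:planar}.
\end{proof}

\begin{lemma}\label{le:twoodd}
Every face of $H$ has either zero or two odd edges.
\end{lemma}
\begin{proof}
The boundary $Z$ of a face has an even number of odd edges. If it has at least four, choose vertices $z_1,\dots,z_4$, in this order, that cut $Z$ into four odd paths. Take the two paths of Lemma~\ref{le:cross}, and close each of them by a diagonal of the face. The two closed curves cross exactly once, so both are one-sided. Hence each of the two paths forms an odd cycle with an even subpath of $Z$, and so is odd. Together with $Z$, they form a totally odd $K_4$.
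\end{proof}

\subsection{Cutting the projective plane open}

By Lemma~\ref{le:twoodd}, the duals of the odd edges form disjoint simple closed curves. An odd cycle of $H$ crosses their union an odd number of times, so one of these curves, say $\Gamma$, is one-sided. Let $m$ be the number of edges it crosses, and let $N$ be obtained from $H$ by deleting these edges.

Cutting the projective plane along $\Gamma$ gives a disc in which $N$ is drawn. Each face met by $\Gamma$ splits into two halves. Number the halves $f_i$ ($i\in\Z_{2m}$) in order around the disc, so that $f_i$ and $f_{i+m}$ come from the same face. We call the indices $i$ and $i+m$ \emph{opposite}, and we freely represent indices by integers.

The part of $N$ on the boundary of $f_i$ is a path $P_i$, possibly trivial, from a vertex $x_i$ to a vertex $x_{i+1}$. The walk $P_0P_1\cdots P_{2m-1}$ bounds the outer face of $N$, and $H$ is obtained from $N$ by adding the odd edges $x_ix_{i+m}$. The graph $N$ has no odd cycle, and by Lemma~\ref{le:twoodd} all edges of the paths $P_i$ are even. So we may fix a proper colouring of $N$ in which \emph{every vertex of every $P_i$ is black}.

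A vertex or subgraph of $N$ \emph{sees} the index $i$ if it meets $P_i$. By planarity:
\begin{equation}\label{eq:planar}
\parbox{0.86\textwidth}{if $i,j,k,l$ are distinct indices in this cyclic order, then a connected subgraph of $N$ that sees $i$ and $k$ meets every connected subgraph that sees $j$ and $l$.}
\end{equation}

The \emph{regions} are the halves $f_i$ and the faces of $H$ not met by $\Gamma$. Call two regions adjacent if they share a vertex, and let $d$ be the resulting distance. Inside $d(\cdot,\cdot)$ we write $i$ for $f_i$. A curve in the disc from $f_i$ to $f_{i+m}$ can be closed to a one-sided curve without meeting $H$ again. Hence
\begin{equation}\label{eq:six}
d(i,i+m)\geq6\qquad\text{for every } i.
\end{equation}

Three indices $c_1<c_2<c_3<c_1+2m$ are \emph{spread} if the differences $c_2-c_1$, $c_3-c_2$ and $c_1+2m-c_3$ are all less than $m$. We will use the following observation several times.
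\begin{equation}\label{eq:spread}
\parbox{0.86\textwidth}{Suppose that consecutive elements of a set of indices differ by less than $m$, and that the set contains $c$ but not $c+m$. If $p,p'$ are its consecutive elements with $p<c+m<p'$, then $c,p,p'$ are spread.}
\end{equation}

The next lemma describes the subgraph that we shall eventually find.

\begin{lemma}\label{le:hub}
Let $c_1,c_2,c_3$ be spread, and let $D$ be a connected subgraph of $N$ that contains an end of each of $P_{c_1},P_{c_2},P_{c_3}$. Then $D$ sees two opposite indices.
\end{lemma}
\begin{proof}
Suppose not, and let $S$ be the set of indices seen by $D$, so $S$ and $S+m$ are disjoint. We construct a totally odd $K_4$, starting with an odd cycle that avoids $D$.

Cut $\Z_{2m}$ into arcs, starting a new arc at each element of $S\cup(S+m)$ whose predecessor in $S\cup(S+m)$ lies in the other one of the two sets. The arcs alternate between those that meet $S$ but not $S+m$, and those that meet $S+m$ but not $S$. Call the latter \emph{free}. Adding $m$ permutes the arcs and swaps the two kinds. So we can number the arcs in order as $J_k$ ($k\in\Z_{2q}$), where $q$ is odd and $J_{k+q}=J_k+m$.

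Exactly one of $J_k$ and $J_{k+q}$ is free. Let $Q_k$ be the union of the paths $P_i$ with $i$ in that arc, so $Q_k$ depends only on $k$ modulo $q$. The $q$ graphs $Q_k$ are connected, black, and disjoint from $D$. They are pairwise disjoint by~\eqref{eq:planar}, because any two free arcs are separated on both sides by elements of $S$. If $J_{k+1}$ starts at the index $j$, then the odd edge $x_jx_{j+m}$ joins $Q_k$ to $Q_{k+1}$. These $q$ edges link the graphs $Q_k$ into a ring.

Let $J_{k_s}$ be the arc containing $c_s$. As $c_1<c_3-m<c_2<c_1+m$, and these indices lie alternately in $S$ and in $S+m$, we have
\[
k_1<k_3-q<k_2<k_1+q,
\]
and the three consecutive differences are odd. So $Q_{k_1},Q_{k_2},Q_{k_3}$ are distinct, and they cut the ring into three stretches with an odd number of linking edges each. The same holds for $Q_{k_1+1},Q_{k_2+1},Q_{k_3+1}$.

It now suffices to find three odd paths that start at a vertex $h$, are otherwise disjoint, meet the graphs $Q_k$ only in their last vertices, and end in the three members of one of these two triples. Indeed, inside each $Q_k$ we can join the two or three relevant vertices by a minimal tree. All edges of these trees are even, so we obtain a totally odd $K_4$.

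Let $z_s=x_{a_s}$ be an end of $P_{c_s}$ in $D$. It sees both $a_s-1$ and $a_s$, so these indices lie in $S\cap J_{k_s}$. Hence the odd edge $x_{a_s}x_{a_s+m}$ joins $z_s$ to $Q_{k_s}$. A minimal tree containing $z_1,z_2,z_3$ consists of three paths, possibly trivial, from its \emph{centre} to these vertices.

\smallskip\noindent\textbf{Case 1: Some minimal tree of $N$ containing $z_1,z_2,z_3$ avoids all $Q_k$ and has a black centre.}
Its three paths are even, since their ends are black. Extending them by the edges $x_{a_s}x_{a_s+m}$ gives the required odd paths.

\smallskip\noindent\textbf{Case 2: There is no such tree.}
Take a minimal tree in $D$ containing $z_1,z_2,z_3$, with paths $L_1,L_2,L_3$. Its centre $h$ is white. Starting at $z_s$, follow the walk $P_{a_s}P_{a_s+1}\cdots$ until it first reaches some $Q_k$, and let $R_s$ be the part traversed before that vertex. This happens at the latest where the free arc $J_{k_s+1}$ begins.

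The vertex reached lies in $Q_{k_s+1}$. Otherwise $Q_k$ would see an index $i\geq a_s$ of $J_{k_s}$, as well as an index of its own free arc. These two indices are separated by $a_s-1$ and by an element of $S\cap J_{k_s+2}$. Since $Q_k$ is disjoint from $D$, this contradicts~\eqref{eq:planar}.

The graphs $R_s$ are connected and black, and they avoid all $Q_k$. Suppose that $R_1$ meets $L_2\cup R_2$. Then $R_1\cup R_2$ contains a path from $z_1$ to $L_2\cup L_3$. Stop it at its first vertex on $L_2\cup L_3$. Together with $L_2\cup L_3$, it forms a tree as in Case~1, a contradiction. By symmetry, the three graphs $L_s\cup R_s$ share only $h$. We thus find three paths of $N$ from $h$ to the graphs $Q_{k_s+1}$ that are disjoint apart from $h$. They go from white to black, so they are odd.
\end{proof}

\begin{lemma}\label{le:region}
For every region $\varphi$, the indices seen by the vertices on its boundary lie in an interval $[a,b]$ with $b-a<m$.
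\end{lemma}
\begin{proof}
These indices are within distance $1$ of $\varphi$, so no two of them are opposite. If the lemma fails, then consecutive ones differ by less than $m$, and~\eqref{eq:spread} gives three spread ones $c_1,c_2,c_3$. Let $D$ be the union of $P_{c_1},P_{c_2},P_{c_3}$ and the part of $N$ on the boundary of $\varphi$. Then $D$ is connected, and every index it sees is within distance $2$ of $\varphi$. By~\eqref{eq:six} it sees no two opposite indices, contrary to Lemma~\ref{le:hub}.
\end{proof}

\subsection{The central component}

The outer walk of $N$ may repeat vertices, so we first extract a cycle from it. Write the vertices of $P_0,\dots,P_{2m-1}$ in order as a cyclic word, in which $x_i$ appears both as the last letter of $P_{i-1}$ and as the first letter of $P_i$. For a vertex $v$ of this word, let $I(v)=[l(v),r(v)]$ be the shortest interval containing all indices seen by $v$. By Lemma~\ref{le:region}, $r(v)-l(v)<m$. The \emph{span} of $v$ is the part of the word from the occurrence of $v$ in $P_{l(v)}$ to its occurrence in $P_{r(v)}$.

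By planarity, two distinct vertices never occur in the order $u,v,u,v$. So any two spans are nested or disjoint, and the maximal spans partition the word. The vertices with maximal spans, taken in order, form a cycle $C$ with the following properties.
\begin{itemize}
\item If $v'$ follows $v$ on $C$, then $r(v)=l(v')$, and the edge $vv'$ belongs to $P_{r(v)}$.
\item Every vertex in the span of $v$ sees only indices in $I(v)$.
\item The vertices strictly inside $C$ see no index.
\end{itemize}
A vertex $v$ of $C$ is a \emph{base} if $l(v)<r(v)$. The intervals of the bases cover the circle of indices, and consecutive ones share exactly an endpoint. The \emph{length} of an arc of $C$ from $u$ forward to $v$ is the amount by which $l$ increases along it. The whole cycle has length $2m$, and each edge has length less than $m$.

\begin{lemma}\label{le:centre}
Some component $D_0$ of $N-V(C)$ inside $C$ has the following property. Its neighbours cut $C$ into arcs of length less than $m$.
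\end{lemma}
\begin{proof}
Consider a face $\varphi$ inside $C$ with at least two vertices on $C$. These vertices cut $C$ into arcs, and they cut the boundary of $\varphi$ into corresponding paths. By Lemma~\ref{le:region}, one of the arcs has length greater than $m$. Call the corresponding path a \emph{long side} of $\varphi$. It is not an edge of $C$. Among all long sides of all such faces, choose one, $Q$, such that the disc $\Delta$ bounded by $Q$ and its arc is minimal.

Let $B$ be the bridge of $C$ containing $Q$. Thus $B$ is a chord, or a component of $N-V(C)$ with its incident edges. Since $Q$ lies on the boundary of a face outside $\Delta$, all attachments of $B$ lie on the arc of $Q$. The complementary arc has length less than $m$.

Let $u,v$ be consecutive attachments of $B$ on the arc of $Q$. Some face $\varphi'\subseteq\Delta$, lying between $B$ and the arc from $u$ to $v$, has both $u$ and $v$ on its boundary. By Lemma~\ref{le:region}, that arc does not have length $m$. If it were longer, then $\varphi'$ would have a long side with both ends on it, bounding a disc smaller than $\Delta$. So it has length less than $m$.

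Hence the attachments of $B$ cut $C$ into arcs of length less than $m$. There are at least three attachments, so $B$ is not a chord.
\end{proof}

Call the neighbours of $D_0$ \emph{anchors}. They lie on $C$, and any two consecutive anchors lie on a common region. A \emph{probe at} the index $c$ is a connected subgraph of $N$ that contains an anchor and an end of $P_c$, and that sees only indices within distance $1$ of $c$. Two probes are \emph{compatible} if no index seen by one is opposite to an index seen by the other. By~\eqref{eq:six},
\begin{equation}\label{eq:near}
\text{probes at $c$ and at $c'$ are compatible whenever } d(c,c')\leq3.
\end{equation}
In particular, each probe is compatible with itself. Since $D_0$ sees no index and is adjacent to every probe, Lemma~\ref{le:hub} gives:
\begin{equation}\label{eq:goal}
\text{there are no three pairwise compatible probes at spread indices.}
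\end{equation}
The rest of the proof contradicts~\eqref{eq:goal}.

\subsection{Three compatible probes}

We unroll $C$, so that $l$ and $r$ take integer values and increase by $2m$ with each turn. A base $y$ is \emph{active} if it is an anchor, or if some anchor lies strictly between $y$ and the previous or the next base. List the active bases in order as $y_i$ ($i\in\Z$), and put $I_i=I(y_i)=[l_i,r_i]$. Let $n$ be their number in one turn, so $I_{i+n}=I_i+2m$.

We define a region $\Phi_i$ that links $y_i$ to $y_{i+1}$.
\begin{itemize}
\item If $r_i=l_{i+1}$, let $\Phi_i=f_{r_i}$, and call the link \emph{tight}.
\item Otherwise call the link \emph{loose}. There is then an inactive base between $y_i$ and $y_{i+1}$, and so there is no anchor strictly between them. Let $t_i$ be the last anchor at or before $y_i$, and let $t'_i$ be the first anchor at or after $y_{i+1}$. These anchors are consecutive. Let $\Phi_i$ be a region containing both.
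\end{itemize}
If $y_i$ is an anchor, its \emph{gates} are $l_i$ and $r_i$. Otherwise, $l_i$ is a gate of $y_i$ when $\Phi_{i-1}$ is tight, and $r_i$ is a gate of $y_i$ when $\Phi_i$ is tight.

\begin{lemma}\label{le:gates}
The following hold for every $i$.
\begin{enumerate}
\item\label{g:dist} The base $y_i$ has a gate. Each of its gates is within distance $1$ of both $\Phi_{i-1}$ and $\Phi_i$, and $d(\Phi_{i-1},\Phi_i)\leq1$.
\item\label{g:loose} If $\Phi_i$ is loose, then $t_i\in P_c$ for the last gate $c$ of $y_i$, and $t'_i\in P_{c'}$ for the first gate $c'$ of $y_{i+1}$.
\item\label{g:probe} For each gate $c$ of $y_i$, there is a probe at $c$ that sees only indices in $I_i$.
\item\label{g:dense} Among all gates of all active bases, consecutive ones differ by less than $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $y_i$ is an anchor, or if both $\Phi_{i-1}$ and $\Phi_i$ are tight, then all regions in item~\ref{g:dist} contain $y_i$. Suppose instead that $y_i$ is not an anchor and that $\Phi_i$ is loose. As $y_i$ is active, $t_i$ lies strictly between $y_i$ and the previous base, and hence on $P_{l_i}$. That base is active too. So $\Phi_{i-1}=f_{l_i}$, the only gate of $y_i$ is $l_i$, and all regions in item~\ref{g:dist} contain $t_i$. The case where $\Phi_{i-1}$ is loose is symmetric. This proves items~\ref{g:dist} and~\ref{g:loose}.

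For item~\ref{g:probe}, go along $C$ from an anchor to $y_i$ without passing another base. Then follow $P_c$ within the span of $y_i$, to $x_{c+1}$ if $c=l_i$, and to $x_c$ if $c=r_i$. Every index seen lies in $I_i$, and is seen by a vertex of $P_c$.

Finally, $l(t)$ is a gate for every anchor $t$. So item~\ref{g:dense} follows from Lemma~\ref{le:centre}.
\end{proof}

We estimate distances between gates by counting links. If a gate $c$ equals $r_i=l_{i+1}$ for a tight link $\Phi_i$, put $a(c)=b(c)=i$. Otherwise $c$ is a gate of a unique $y_i$, and we put $a(c)=i-1$ and $b(c)=i$. Both $a$ and $b$ are nondecreasing, and every gate $c$ of $y_i$ has $i-1\leq a(c)\leq b(c)\leq i$. For gates $c<c'$, let
\[
\rho(c,c')=b(c')-a(c).
\]
Lemma~\ref{le:gates}.\ref{g:dist} gives $d(c,c')\leq\rho(c,c')$. Moreover, any two gates in $[c,c']$ have $\rho$-value at most $\rho(c,c')$.

\begin{lemma}\label{le:close}
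If $c<c'$ are gates with $\rho(c,c')\leq3$, then $c'-c<m$.
\end{lemma}
\begin{proof}
Suppose that $c'\geq c+m$. By~\eqref{eq:six}, $c+m$ is not a gate. So there are consecutive gates $p<c+m<p'\leq c'$, and $c,p,p'$ are spread by~\eqref{eq:spread}. They are pairwise within distance $3$. Any probes at these gates are therefore compatible by~\eqref{eq:near}, contrary to~\eqref{eq:goal}.
\end{proof}

Call $I_i$ \emph{symmetric} if $I_i+m$ is also the interval of an active base.

\begin{lemma}\label{le:asym}
Some $I_i$ is not symmetric.
\end{lemma}
\begin{proof}
Otherwise $n=2h$ for an integer $h$, and $I_{i+h}=I_i+m$ for all $i$. If some link $\Phi_i$ is tight, then so is $\Phi_{i+h}$, and these two regions are opposite halves. Hence $h\geq d(\Phi_i,\Phi_{i+h})\geq6$. If no link is tight, then every active base is an anchor. Then $l_0$ and $l_h=l_0+m$ are gates, and $h+1=\rho(l_0,l_h)\geq6$.

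Consider $y_0,y_4,y_{h+2}$. Going once around $C$, their subscripts increase by $4$, $h-2$ and $h-2$. For each of these increments $g$, either $g\leq h-2$, or $g=h-1$ and no link is tight. In both cases $r_{i+g}<l_{i+h}=l_i+m$ for all $i$. So any two of the three intervals $I_0,I_4,I_{h+2}$ lie in a common interval of length less than $m$. Choose a gate of each of the three bases. These gates are spread, and the probes of Lemma~\ref{le:gates}.\ref{g:probe} are pairwise compatible. This contradicts~\eqref{eq:goal}.
\end{proof}

We can now finish. Choose a shortest interval $I_i$ that is not symmetric, and put $[\ell,r]=I_i+m$. Let $c_0$ be a gate of $y_i$, and let $\Pi_0$ be the probe at $c_0$ given by Lemma~\ref{le:gates}.\ref{g:probe}. By construction,
\begin{equation}\label{eq:avoid}
\Pi_0\text{ is compatible with each probe that sees only indices in }[l_i,\ell-1]\cup[r+1,r_{i+n}].
\end{equation}

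No active base has its interval inside $[\ell,r]$. Indeed, such an interval $I_j$ would be shorter than $I_i$, and hence symmetric. Then $I_j+m$ would be the interval of an active base and would lie properly inside $I_{i+n}$, which is impossible.

Let $y^-$ be the base whose interval contains $[\ell-1,\ell]$, and let $y^+$ be the base whose interval contains $[r,r+1]$. Possibly $y^-=y^+$. Let $y_j$ be the last active base before $y^-$, and let $y_k$ be the first active base after $y^+$. No base strictly between $y^-$ and $y^+$ is active, so
\[
k-j\leq3,\qquad I_j\subseteq[l_i,\ell-1],\qquad I_k\subseteq[r+1,r_{i+n}].
\]
Let $c$ be the last gate of $y_j$, and let $c'$ be the first gate of $y_k$. Since $c<c_0+m<c'$,
\begin{equation}\label{eq:triple}
\text{if } c'-c<m, \text{ then } c_0,c,c' \text{ are spread.}
\end{equation}

Suppose first that $\rho(c,c')\leq3$. Then $c'-c<m$ by Lemma~\ref{le:close}. The probes at $c$ and $c'$ from Lemma~\ref{le:gates}.\ref{g:probe} are compatible with each other by~\eqref{eq:near}, and with $\Pi_0$ by~\eqref{eq:avoid}. This contradicts~\eqref{eq:goal}.

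Hence $\rho(c,c')\geq4$. On the other hand, $\rho(c,c')\leq k-(j-1)\leq4$, so equality holds throughout. It follows that $k=j+3$, that $y^-=y_{j+1}$ and $y^+=y_{j+2}$, and that both $\Phi_j$ and $\Phi_{j+2}$ are loose. Also $c'-c\neq m$, by~\eqref{eq:six}.

Put $t=t_j$ and $t'=t'_{j+2}$. By Lemma~\ref{le:gates}.\ref{g:loose}, $t\in P_c$ and $t'\in P_{c'}$. Let $\Pi$ be the subpath of $P_c$ from $t$ to one of its ends, and let $\Pi'$ be the subpath of $P_{c'}$ from $t'$ to one of its ends. These are probes at $c$ and at $c'$. We will choose their directions shortly.

Call an index \emph{new} if it is seen by $\Pi$ but not by $t$, or by $\Pi'$ but not by $t'$. If $\Pi$ goes forward, its new indices lie in the base interval that starts at $c$. If it goes backward, they lie in the base interval that ends at $c$. The same holds for $\Pi'$ and $c'$.

Every index seen by $t$ is within distance $1$ of $\Phi_j$, and every index seen by $\Pi$ is within distance $2$ of $\Phi_j$. The same holds for $t'$, $\Pi'$ and $\Phi_{j+2}$. Since $d(\Phi_j,\Phi_{j+2})\leq2$ and $1+2+2<6$, we obtain from~\eqref{eq:six}:
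\begin{equation}\label{eq:new}
\Pi\text{ and }\Pi'\text{ are compatible unless two new indices are opposite.}
\end{equation}

\smallskip\noindent\textbf{Case 1: $c'-c<m$.}
Let $\Pi$ go forward and $\Pi'$ go backward. All new indices lie in $[c,c']$, so $\Pi$ and $\Pi'$ are compatible by~\eqref{eq:new}.

The indices seen by $t$ lie in $I_j$. The base whose interval starts at $c$ is either $y_j$ or the next base. In the latter case it is inactive, because $\Phi_j$ is loose. Either way it comes before $y_{j+1}=y^-$. So $\Pi$ sees only indices in $[l_i,\ell-1]$. Symmetrically, $\Pi'$ sees only indices in $[r+1,r_{i+n}]$. By~\eqref{eq:avoid} and~\eqref{eq:triple}, the probes $\Pi_0,\Pi,\Pi'$ contradict~\eqref{eq:goal}.

\smallskip\noindent\textbf{Case 2: $c'-c>m$.}
By~\eqref{eq:six}, $c+m$ is not a gate. So there are consecutive gates $p<c+m<p'\leq c'$, and $c,p,p'$ are spread by~\eqref{eq:spread}. Every gate $g$ with $c<g<c'$ is a gate of $y_{j+1}$ or $y_{j+2}$, and hence satisfies $\rho(c,g)\leq3$ and $\rho(g,c')\leq3$. Lemma~\ref{le:close} therefore forces $p'=c'$. Moreover, by~\eqref{eq:near}, any probe at $p$ is compatible with both $\Pi$ and $\Pi'$.

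Let $\Pi$ go backward and $\Pi'$ go forward. Modulo $2m$, all new indices lie in $[c',c+2m]$, an interval of length less than $m$. So $\Pi$ and $\Pi'$ are compatible by~\eqref{eq:new}, and again we contradict~\eqref{eq:goal}.

\smallskip
This completes the proof of Theorem~\ref{th:main}. \qed

\subsubsection*{Where the example appears in the proof}

After suppressing vertices of degree $2$, the example from the introduction has exactly five odd edges, all crossed by one curve $\Gamma$. Its ten vertices $x_i$ are distinct active bases, with intervals $[i-1,i]$. So every interval is symmetric, every link is tight, and $h=5$. This is the configuration that the inequality $h\geq6$ excludes in Lemma~\ref{le:asym}.

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{th:goal} gives the first value of the function $f$ of Erd\H{o}s and Hajnal. The next problem is to determine $f(1)$. The corresponding graphs can contain disjoint odd cycles, so Theorem~\ref{th:structure} no longer applies to them directly.

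In the projective plane there is a natural candidate for the general answer. The number $6$ in Theorem~\ref{th:main} is the number of edges of $K_4$, which is the least number of edges in an embedding of face-width $2$. For face-width $k$, the least number of edges is $2k^2-k$ (Randby~\cite{Ra97}). This suggests the following.

\begin{conjecture}
If $G$ has a parity embedding of face-width at least $2k^2-k$, then some set $S\subseteq V(G)$ satisfies $\alpha(G[S])\leq(|S|-k)/2$.
\end{conjecture}

For $k=1$ one can take the vertex set of an odd cycle, and the case $k=2$ follows from Theorem~\ref{th:main}.

\end{document}
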